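\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\sd}{\mathbin{\triangle}}

\title{An elementary count of the critical percolation clusters that meet a line segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For critical site percolation on the triangular lattice, the expected number of open clusters
meeting a segment of length $n$ is linear in $n$ up to a logarithmic correction.
Van den Berg and Conijn proved that the coefficient of $\log n$ is $\frac{\sqrt3}{4\pi}$ on the
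boundary of the half-plane, and at most $\frac85\cdot\frac{\sqrt3}{4\pi}$ in the full plane.
They used the formulas of Cardy, of Watts, and of Hongler and Smirnov.

We give a short proof that uses no scaling limit. From percolation theory it needs only the RSW and
BK inequalities. It also improves the error term from $o(\log n)$ to $O(1)$ and removes the
factor $\frac85$.
\end{abstract}

\begin{center}
{\small {\it 2020 Mathematics Subject Classification.} 60K35 (82B43).}
\end{center}

\section{Introduction}
\subsection{Background and the main result}

Let $\jj=e^{\ii\pi/3}$, and let $G$ be the plane $\CC$ or the half-plane $\HP=\{\Im z\ge0\}$.
Give each vertex of the triangular lattice $(\ZZ+\ZZ\jj)\cap G$ one of two colours, open or closed,
independently and with equal probabilities. A \emph{cluster} is a maximal connected set of vertices
of one colour. We write $U\lra V$ if an open path in $G$ joins $U$ to $V$.
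Let $E_G(n)$ be the expected number of \emph{open} clusters that meet $[1,n]$, and put
\[
 A_G:=\PP_G\big(1\not\lra(-\infty,0]\big)-\tfrac12 .
\]

Cardy \cite{C01} predicted that $E_\HP(n)-A_\HP n$ grows like $\frac{\sqrt3}{4\pi}\log n$; see also
\cite{YSH08}. For the full plane, Kov\'acs, Igl\'oi and Cardy \cite{KIC12} predicted the coefficient
$\frac58\cdot\frac{\sqrt3}{4\pi}$. Van den Berg and Conijn \cite{BC16} proved the first prediction,
with error $o(\log n)$, and showed that
$\limsup\,(E_\CC(n)-A_\CC n)/\log n\le\frac85\cdot\frac{\sqrt3}{4\pi}$.
Theirs is the only proof we know of. It cuts $[1,n]$ into intervals of ratio $1+\varepsilon$ and
takes a scaling limit for each. The limits are evaluated by three theorems: Cardy's formula
\cite{S01}, Watts' formula \cite{D06}, and the formula for the expected number of crossing clusters
\cite{HS11}. The full-plane case also needs a conformal map of the slit plane and the half-plane
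three-arm exponent.

We use none of these results. The following statement contains both parts of
\cite[Theorem~1]{BC16}.

\begin{theorem}\label{thm:main} As $n\to\infty$,
\begin{align*}
 \textup{(a)}\qquad E_\HP(n)&=A_\HP\,n+\frac{\sqrt3}{4\pi}\log n+O(1),\\
 \textup{(b)}\qquad E_\CC(n)&\le A_\CC\,n+\frac{\sqrt3}{4\pi}\log n+O(1).
\end{align*}
\end{theorem}

We count interfaces instead of clusters. Part (a) then concerns the distance between the two ends of
a single interface, and we obtain its characteristic function from a linear recursion over the rows
of the lattice. Part (b) follows from (a), because a loop that passes from one half-line to the
other has to come back. The coefficient predicted in \cite{KIC12} is not proved here.

Several ideas are borrowed. Splitting off the linear term by leftmost points follows \cite{BC16}.
The recursion comes from a discrete holomorphic observable, a method due to Smirnov \cite{S01}.
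We use it in the loop form of Khristoforov and Smirnov \cite{KS21}: the configurations with a defect,
and the arguments for \eqref{eq:CR} and Lemma~\ref{lem:tripod}, are adaptations of theirs to a free
boundary. Weights that record the side of an interface on which a point lies appear in
\cite{KSS23}. The observable closest to ours is that of Hongler and Smirnov \cite{HS11}; ours is
modelled on its increment when a marked boundary point moves by one step. A row-by-row recursion for
an Ising observable is used in \cite{BD12}. Everything we need about our observable is proved below.

\subsection{Preliminary computations: from clusters to interfaces}\label{sec:intro}

Join the centre of each lattice triangle in $G$ to the midpoints of its three sides. We call these
segments \emph{links}, and their endpoints \emph{nodes}. The real nodes are the points of
$\ZZ+\frac12$. A \emph{loop} is a simple cycle of links. An \emph{arc} is a simple path of links
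that meets $\RR$ exactly in its two distinct ends.

Let $\xi$ be the set of links that end on a lattice edge with differently coloured endpoints.
Each triangle has zero or two such sides, so $\xi$ is a union of disjoint simple curves, the
\emph{interfaces}. Two edges crossed consecutively by an interface are sides of one triangle. Hence
the open endpoints of all the edges it crosses lie in one cluster, and so do the closed endpoints.
We say that these two clusters \emph{border} the interface. Almost surely all clusters are finite
(Lemma~\ref{lem:RSW}). So every interface is a loop or, if $G=\HP$, possibly an arc. It divides $G$
into two parts, and no monochromatic path crosses it.

Let $J$ be $[1,k]$ or $(-\infty,k]$, for an integer $k\ge1$. Then
\begin{equation}\label{eq:new}
 \text{the cluster of $k+1$ misses $J$}\iff
 \text{$k+\tfrac12$ lies on an interface that misses $J$.}
\end{equation}
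Indeed, such an interface separates $k+1$ from $J$. If instead the interface through $k+\frac12$
meets $J$, then so do both bordering clusters, and one of them contains $k+1$. If no interface
passes through $k+\frac12$, then $k+1$ is in the cluster of $k$.

Count the clusters and the interfaces that meet $[1,n]$ by their leftmost points in $[1,n]$. By
\eqref{eq:new} with $J=[1,k]$, there is exactly one more cluster than there are interfaces. By colour
symmetry the expected number of these clusters is $2E_G(n)$. Next, $A_G$ is the probability that $1$
is open and its cluster misses $(-\infty,0]$. So, by \eqref{eq:new} with $J=(-\infty,k]$, the node
$k+\frac12$ is the leftmost real point of an interface with probability $2A_G$. Therefore
\[
 2E_G(n)=1+2A_G\,(n-1)+D_G(n),
\]
where $D_G(n)$ is the expected number of interfaces that meet both $(-\infty,1]$ and $[1,n]$.
Theorem~\ref{thm:main} thus says that
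\begin{equation}\label{eq:goal}
 \text{(a)}\ \ D_\HP(n)=\frac{\sqrt3}{2\pi}\log n+O(1),\qquad
 \text{(b)}\ \ D_\CC(n)\le\frac{\sqrt3}{2\pi}\log n+O(1).
\end{equation}

Put $o:=\frac12$. In the half-plane, let $o+Y$ be the other end of the arc of $\xi$ that starts at
$o$, with $Y:=0$ if there is no such arc. The reflection $z\mapsto1-\bar z$ shows that the integer
$Y$ has a symmetric law. By translation invariance,
\begin{equation}\label{eq:DY}
 D_\HP(n+1)=\sum_{k=1}^n\PP_\HP(Y\le-k)=\tfrac12\,\EE_\HP\min(|Y|,n).
\end{equation}

\section{Ingredients from the literature}

We quote two classical facts; see \cite{N08} for an account on the triangular lattice.
Let $\theta(n)$ be the probability that the full-plane cluster of $0$ contains a vertex at graph
distance $n$ from $0$.

\begin{lemma}[RSW bounds, \cite{R78,SW78}]\label{lem:RSW}
There are constants $C<\infty$ and $\alpha,\delta\in(0,1)$ such that, for every $n\ge1$,
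\[
 \theta(n)\le Cn^{-\alpha},\qquad \PP_\CC\big([1,n]\lra[2n,\infty)\big)\le1-\delta .
\]
\end{lemma}

\begin{lemma}[BK inequality, \cite{BK85}]\label{lem:BK}
The probability that $m$ vertex-disjoint open paths join $U$ to $V$ is at most $\PP_G(U\lra V)^m$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}

Until Section~\ref{sec:b} we work in $\HP$ and drop the subscript from $\PP$ and $\EE$.
We first reduce part (a) to an estimate for
\[
 \psi(t):=\EE[1-\cos(tY)].
\]

\begin{lemma}\label{lem:suff}
Theorem~\ref{thm:main}\,(a) holds if $\psi(t)=\frac{\sqrt3}{2}t+O(t^{1+\alpha})$ for $t\in(0,\pi]$.
\end{lemma}

\begin{proof}
Fej\'er's identity $\frac{1-\cos nt}{1-\cos t}=\sum_{|k|<n}(n-|k|)e^{\ii kt}$ gives, for $y\in\ZZ$,
\[
 \min(|y|,n)=\frac1\pi\int_0^\pi(1-\cos ty)\,\frac{1-\cos nt}{1-\cos t}\,dt .
\]
Put $y=Y$ and take expectations. By assumption $\psi(t)/(1-\cos t)=\sqrt3/t+O(t^{\alpha-1})$, and the
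error is integrable. Hence
\[
 \EE\min(|Y|,n)=\frac{\sqrt3}{\pi}\int_0^\pi\frac{1-\cos nt}{t}\,dt+O(1)
 =\frac{\sqrt3}{\pi}\log n+O(1).
\]
By \eqref{eq:DY} this is (\ref{eq:goal}a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (a)}

\paragraph{The observable.}
A \emph{string} for a node $u$ is a finite set of links whose set of non-real nodes of odd degree is
$\{u\}\setminus\RR$. Any simple path from $u$ to $\RR$ is an example. Given a string $\gamma$ for
$u$, define the configuration with a defect at $u$ as the symmetric difference
\[
 \xi_u:=\xi\sd\gamma .
\]
Its components are finite, and \emph{its law does not depend on $\gamma$}. Indeed, two strings for
$u$ differ by finitely many disjoint loops and arcs. Reversing the colours enclosed by one such
curve $\eta$ preserves $\PP$ and replaces $\xi$ by $\xi\sd\eta$.

Let $z$ be the midpoint of an edge. In $\xi_z$ all degrees are at most $2$, and $z$ has degree at
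most $1$. So the component of $z$ is a path from $z$ to a real node, which we call the \emph{tail}.
(If $z$ is real, the tail may be the single point $z$.) The remaining links form loops and arcs.
Orient the arc at $o$, if there is one, away from $o$, and set
\[
 f(z):=\begin{cases}
 \sqrt3&\text{if the tail ends at $o$,}\\
 \ii&\text{if $\xi_z$ has an arc from $o$ that avoids $z$ and has $z$ on its right,}\\
 -\ii&\text{if $\xi_z$ has an arc from $o$ that avoids $z$ and has $z$ on its left,}\\
 0&\text{otherwise.}
 \end{cases}
\]
The observable is $F(z):=\EE f(z)$. The numbers $\sqrt3,\ii,-\ii$ are the corners of an equilateral
triangle of side $2$. With $\tau:=e^{2\pi\ii/3}$, they satisfy $\sqrt3+\tau\ii-\tau^2\ii=0$.

Now let $v$ be the centre of a triangle. In $\xi_v$ it has degree $1$ or $3$. So its component is
either a path from $v$ to $\RR$, possibly with a loop attached at $v$, or a \emph{tripod}: three
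paths, disjoint except at $v$, from $v$ to three real nodes, the \emph{feet}. Let $p(v)$ be the
probability of a tripod.

\begin{lemma}\label{lem:local}
Let $z_0,z_1,z_2$ be the midpoints around a centre $v$, in counterclockwise order. Then
\begin{gather}
 F(z_0)+\tau F(z_1)+\tau^2F(z_2)=0,\label{eq:CR}\\
 \sum_{k\in\ZZ}|F(z_l+k)-F(z_m+k)|\le6\,p(v)\qquad\text{for all }l,m.\label{eq:sum}
\end{gather}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\foreach \m/\p/\q/\val in {0/1/2/{\sqrt3},1/0/2/{\ii},2/0/1/{-\ii}}{
 \begin{scope}[xshift=\m*4.4cm]
  \coordinate (v) at (0,1.2);     \coordinate (z0) at (0,.7);
  \coordinate (z1) at (.43,1.45); \coordinate (z2) at (-.43,1.45);
  \draw[thin] (-1.8,0)--(1.8,0);
  \draw (0,0) node[below]{$o$} -- (z0);
  \draw (z1) to[out=30,in=90] (1.4,0);
  \draw (z2) to[out=150,in=90] (-1.4,0);
  \draw (z\p)--(v)--(z\q);
  \node[above] at (v) {$v$};
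  \fill (z\m) circle (2pt);
  \node at (0,2.15) {$f(z_{\m})=\val$};
 \end{scope}}
\end{tikzpicture}
\caption{A tripod with a foot at $o$, after removal of the link $[v,z_m]$. The dot is $z_m$.}
\label{fig:tripod}
\end{figure}

\begin{proof}
If $\gamma$ is a string for $v$, then $\gamma\sd[v,z_m]$ is a string for $z_m$. So we may take
$\xi_{z_m}=\xi_v\sd[v,z_m]$ for $m=0,1,2$. Let $K$ be the component of $v$ in $\xi_v$. Each $z_m$
either lies in $K$ or has degree $0$ in $\xi_v$. The arcs of $\xi_v$ outside $K$ therefore do not
touch the three links at $v$. Each of them is an arc of all three configurations $\xi_{z_m}$, and
has $z_0,z_1,z_2$ on the same side.

If $K$ is not a tripod, it has a single real node $x$. Then $K\sd[v,z_m]$ is a path from $z_m$ to
$x$, possibly together with a loop, and so $f(z_0)=f(z_1)=f(z_2)$.

If $K$ is a tripod, then $K\sd[v,z_m]$ consists of a tail from $z_m$ to one foot and an arc through
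$v$ joining the other two feet. If $o$ is not a foot, the three values of $f$ again agree. If $o$ is
the foot reached through $z_m$, then, with indices modulo $3$ (see Figure~\ref{fig:tripod}),
\[
 \big(f(z_m),f(z_{m+1}),f(z_{m+2})\big)=(\sqrt3,\ii,-\ii).
\]

In every case $f(z_0)+\tau f(z_1)+\tau^2f(z_2)=0$, which gives \eqref{eq:CR}. We also see that
$|F(z_l)-F(z_m)|\le2\,\PP(K\text{ is a tripod with a foot at }o)$. Apply this at $v+k$ and translate
back. The $k$-th term of \eqref{eq:sum} is then at most
$2\,\PP(K\text{ is a tripod with a foot at }o-k)$. A tripod has three feet, so these bounds add up to
$6p(v)$.
\end{proof}

\begin{lemma}\label{lem:tripod}
If $v$ is the centre of the triangle with base $[h\jj,h\jj+1]$ and apex $a=(h+1)\jj$, where $h\ge0$
is an integer, then $p(v)\le\theta(h+1)$.
\end{lemma}

\begin{proof}
Let $z$ be the midpoint of the base. Let $B$ be the event that $\xi_z$ has an arc through $v$ that
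avoids $z$. The previous proof shows that $p(v)\le\PP(B)$.

Fix a possible tail $\sigma$. To compute $\PP(B,\ \text{tail}=\sigma)$ we may use $\sigma$ itself as
the string. Let $S$ be the set of endpoints of the lattice edges whose midpoints lie on $\sigma$.
The tail of $\xi\sd\sigma$ equals $\sigma$ exactly when no link of $\xi$ touches $\sigma$, that is,
when $S$ is monochromatic. If $B$ also occurs, the arc through $v$ is an interface of $\xi$. Both
ends of the base lie in $S$, so $a$ has the colour opposite to that of $S$. The cluster of $a$
borders the arc, and hence contains a path from $a$ to $\RR$ that avoids $S$.

The existence of a monochromatic path from $a$ to $\RR$ avoiding $S$ is independent of the colours in
$S$, and has probability at most $\theta(h+1)$. Thus
$\PP(B,\ \text{tail}=\sigma)\le\theta(h+1)\,\PP(\text{tail}=\sigma)$. Now sum over $\sigma$.
\end{proof}

For $k\in\ZZ$ and $h\in\{0,\frac12,1,\frac32,\dots\}$ write $F_h(k):=F(o+k+h\jj)$. Fix
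$t\in(0,\pi]$, and for a sequence $g$ write $\widehat g:=\sum_{k\in\ZZ}g(k)e^{\ii kt}$.
We express $\widehat F_0$ through $\psi(t)$, and then show that it is small.

\paragraph{The boundary row.}
For real $z$ we use the empty string, so that $\xi_z=\xi$. The tail of $o+k$ ends at $o$ exactly when
$Y=k$, so $\Re F_0(k)=\sqrt3\,\PP(Y=k)$. For $k\ge1$, the point $o+k$ is on the left of the arc from
$o$ if $0<Y<k$, and on its right if $Y<0$ or $Y>k$. Since $\PP(Y<0)=\PP(Y>0)$,
\[
 \Im F_0(k)=\PP(Y\ge k)+\PP(Y>k)\qquad(k\ge1).
\]
By reflection, $\Im F_0$ is odd in $k$. So the series $\widehat F_0$ converges at both ends, by
Dirichlet's test. Moreover
\begin{align*}
 \sum_{k\ge1}\Im F_0(k)\sin kt
 &=\sum_{k\ge1}\PP(Y\ge k)\big(\sin kt+\sin(k-1)t\big)\\
 &=\cot\tfrac t2\,\sum_{k\ge1}\PP(Y\ge k)\big(\cos(k-1)t-\cos kt\big)
 =\tfrac12\cot\tfrac t2\;\psi(t),
\end{align*}
because the last sum telescopes to $\EE[1-\cos tY;\,Y>0]$. Consequently
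\begin{equation}\label{eq:bdry}
 \widehat F_0=\sqrt3\,\big(1-\psi(t)\big)-\cot\tfrac t2\;\psi(t).
\end{equation}

\paragraph{The recursion.}
Put $d_h:=F_{h+1/2}-F_h$. The points $o+h\jj$ and $o+(h+\frac12)\jj$ are midpoints of sides of one
triangle. For integer $h$ it is the triangle of Lemma~\ref{lem:tripod}. So, by \eqref{eq:sum},
$\sum_k|d_h(k)|$ is always at most $6$, and is at most $6\theta(h+1)$ for integer $h$.
In particular, every series $\widehat F_h$ converges, and
$|\widehat F_h|\le|\widehat F_0|+12h$.

From now on let $h$ be an integer. Put $z=o+k+h\jj$ and $w=z+\frac{1+\jj}2$. Each of the triples
$(z+\jj,\,z+\frac\jj2,\,w)$ and $(z+1,\,z+1+\frac\jj2,\,w)$ surrounds a centre counterclockwise.
Subtracting the two relations \eqref{eq:CR} eliminates $F(w)$:
\[
 F_{h+1}(k)=F_h(k+1)+\tau\big(F_{h+1/2}(k+1)-F_{h+1/2}(k)\big).
\]
Multiply by $e^{\ii kt}$ and sum over $k$. Since $1+\tau=-\tau^2$, this gives
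\begin{equation}\label{eq:rec}
 \widehat F_{h+1}=\lambda\widehat F_h+\tau(e^{-\ii t}-1)\,\widehat d_h,
 \qquad\lambda:=-\tau-\tau^2e^{-\ii t}.
\end{equation}
The function $|\lambda|=2\cos(\frac\pi3-\frac t2)$ is concave on $[0,\pi]$, with values $1$ and
$\sqrt3$ at the ends. So $|\lambda|\ge1+t/5$, and $\lambda^{-h}\widehat F_h\to0$ as $h\to\infty$.
Divide \eqref{eq:rec} by $\lambda^{h+1}$ and sum over $h\ge0$. The sum telescopes, and
Lemma~\ref{lem:RSW} gives
\[
 |\widehat F_0|\le6t\sum_{h\ge1}\frac{\theta(h)}{(1+t/5)^{h}}
 \le6Ct\Big(\sum_{1\le h\le1/t}h^{-\alpha}+t^\alpha\cdot\frac5t\Big)=O(t^\alpha).
\]
Together with \eqref{eq:bdry} this yields
\[
 \psi(t)=\frac{\sqrt3+O(t^\alpha)}{\sqrt3+\cot\frac t2}=\frac{\sqrt3}2\,t+O(t^{1+\alpha}),
\]
and Lemma~\ref{lem:suff} completes the proof of part (a).\qed

\subsection{Proof of Theorem \ref{thm:main} (b)}\label{sec:b}

Cut the full-plane interfaces at their real nodes. The resulting arcs above $\RR$ are the arcs of the
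half-plane model. By reflection, so are the arcs below $\RR$. Hence the expected total number of arcs
that join $(-\infty,1]$ to $[1,2n]$ is $2D_\HP(2n)$.

Consider a loop that meets $(-\infty,1]$ and $[1,n]$ but not $[2n,\infty)$. Its real nodes lie in
$(-\infty,1]$ and $[1,2n]$, and it visits both sets. Being a closed curve, it contains at least two
arcs that join them. So the expected number of these loops is at most $D_\HP(2n)$.

Every other loop counted by $D_\CC(n)$ meets both $[1,n]$ and $[2n,\infty)$. If $k+\frac12$ is its
leftmost point in $[1,n]$, assign to it the cluster of $k+1$. By \eqref{eq:new}, different loops
receive different clusters. The assigned cluster borders the loop, so it also meets both $[1,n]$ and
$[2n,\infty)$. By colour symmetry and Lemmas~\ref{lem:RSW} and~\ref{lem:BK}, the expected number of
such clusters is at most $2\sum_{m\ge1}(1-\delta)^m\le2/\delta$. Therefore, by part (a),
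\[
 D_\CC(n)\le D_\HP(2n)+\frac2\delta=\frac{\sqrt3}{2\pi}\log n+O(1),
\]
which is (\ref{eq:goal}b).\qed

\end{document}
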